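\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\err}{err}
\allowdisplaybreaks

\title{Sharp Thresholds for Sketching the Operator Norm,\\
and a Tight Bound for Ky Fan Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many oblivious linear measurements of an $n\times d$ matrix are needed to
approximate its operator norm within a factor $\alpha$? Li and Woodruff (RANDOM,
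2016) showed that the order is $n^2/\alpha^4$ for square matrices, and
$d^2/\eps^2$ for tall matrices and relative error $\eps$. We find the leading
constants. For square matrices, the threshold for vanishing error probability is
$n^2/(4\alpha^4)$ when $(\log n)^{\omega(1)}\le\alpha\ll n^{1/4}$, and it is
$n^2/\alpha^4$ when $n^{1/4}\ll\alpha\ll n^{1/2}$. For sufficiently tall matrices
it is $d^2/(\alpha^2-1)^2$ in the whole range $1<\alpha\ll\sqrt d$. When $\alpha$
is also subpolynomial, no sketch below these thresholds succeeds with probability
bounded away from $1/2$ from above. Gaussian noise does not give the constant
$1/4$. We construct a random matrix of norm about $\sqrt{2n}$, rather than
$2\sqrt n$, such that every sketch of it with at most
$n^2/\mathrm{polylog}(n)$ measurements is close in total variation to a standard
Gaussian vector plus an independent vector. We also raise the lower bound for
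the Ky Fan $r$-norm from $\Omega(n^2/r^2)$ to the optimal $\Omega(n^2)$, for all
$r\le n^{1-c}$.
\end{abstract}

\section{Introduction}
A \emph{general linear sketch} of dimension $k$ for $n\times d$ matrices,
$n\ge d$, is a random linear map $L:\R^{n\times d}\to\R^k$, drawn independently
of the input, together with an estimator $f$. It is \emph{bilinear} if it stores
a product $SA$ or $SAH$. It $\alpha$-approximates the operator norm of $A$ if
\[
\|A\|_{op}\le f(L(A),L)\le\alpha\|A\|_{op}.
\]
Relative error $\eps$ corresponds to $\alpha=(1+\eps)/(1-\eps)$. We write
$\err(k)$ for the infimum, over sketches of dimension at most $k$, of the failure
probability on the worst input.

For square matrices, Andoni and Nguyen \cite{AN} gave a sketch of dimension
$O(n^2/\alpha^4)$. After lower bounds of Li, Nguyen and Woodruff \cite{LNW} and of
Regev \cite[Section 6.2]{W}, Li and Woodruff \cite{LW} proved the matching
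$\Omega(n^2/\alpha^4)$. They also proved an $\Omega(d^2/\eps^2)$ bound for
$n\ge d/\eps^2$, extending the bound of Nelson and Nguyen \cite{NN} for subspace
embeddings, and an $\Omega(n^2/r^2)$ bound for the Ky Fan $r$-norm when
$r\le0.0789\sqrt n$. All three follow from their Theorem~4: for Gaussian
$G,u_i,v_i$, the sketches of $G$ and $G+\sum_is_iu_iv_i^T$ are within total
variation distance $1/10$ if $k\le c/\|s\|_2^4$, for a small constant $c$.

These bounds were later transferred to integer sketches \cite{GLWYZ}. Yang
\cite{Y} recently determined the sketching dimension of the non-even Schatten
norms up to polylogarithmic factors. Sharp constants are known for sketched least
squares and low-rank approximation \cite{EW}. We know of no published leading
constant for sketching the operator norm.

A related literature fixes the way the matrix is observed. A covariance spike
separates from the sample spectrum at the transition of Baik, Ben Arous and
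P\'ech\'e \cite{BBP}. Below it the spike cannot be detected reliably, but it can
be detected with nontrivial power \cite{OMH,PWBM}. Spiked models under particular
row sketches are studied in \cite{YLDW}, and estimation of norms under additive
noise in \cite{TV}. In our problem both the input and the measurements are
arbitrary.

\subsection{Our Contributions}
The parameters $n$ and $\alpha$ may depend on $d$, and $d\to\infty$. We call
$\kappa$ the \emph{threshold} if, for every fixed $\eta\in(0,1)$,
\[
\err((1+\eta)\kappa)\to0\qquad\text{and}\qquad\liminf\err((1-\eta)\kappa)>0 .
\]
The threshold is \emph{strong} if the lower limit is at least $1/2$. In that case
the optimal dimension for success probability $2/3$ is $(1+o(1))\kappa$.

\begin{theorem}[Square matrices]\label{thm:square}
Let $d=n$.
\begin{enumerate}
\item[(i)] If $\log\alpha/\log\log n\to\infty$ and $\alpha=o(n^{1/4})$, the
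threshold is $n^2/(4\alpha^4)$. It is strong if also $\alpha=n^{o(1)}$.
\item[(ii)] If $\alpha/n^{1/4}\to\infty$ and $\alpha=o(n^{1/2})$, the threshold is
$n^2/\alpha^4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Tall matrices]\label{thm:tall}
If $1<\alpha=o(\sqrt d)$ and $n\min\{1,(\alpha-1)^2\}/d\to\infty$, the threshold
is $d^2/(\alpha^2-1)^2$. It is strong if also $\alpha=d^{o(1)}$.
\end{theorem}

For relative error $\eps$ and $n\gg d/\eps^2$, the optimal dimension is therefore
\[
(1+o(1))\,\frac{(1-\eps)^4}{16}\cdot\frac{d^2}{\eps^2}.
\]
For small $\eps$ this is a sixteenth of the size of a Gaussian subspace embedding.
All the thresholds are attained by bilinear sketches, so general sketches do not
help even in the constant. The change at $\alpha\approx n^{1/4}$ in
Theorem~\ref{thm:square} occurs where the sketch can no longer afford whole rows.
Corollary~\ref{cor:kyfan} gives the $\Omega(n^2)$ bound for Ky Fan norms.

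The proofs have three parts. Section~\ref{sec:match} sharpens Theorem~4 of
\cite{LW}. We keep its truncated second moment, and add many small spikes whose
moments imitate those of one large spike. Moment-matched priors are a classical
device \cite{LNS,CL}, and were used for Schatten norms in \cite{TV,Y}. Our priors
lose no constant factor.

Section~\ref{sec:square} contains the main new idea. Gaussian noise gives only
$n^2/(16\alpha^4)$, because its norm is $2\sqrt n$. We use instead a matrix close
to a scaled partial isometry of rank $n/2$. It has norm about $\sqrt{2n}$, and its
first four moments are nearly Gaussian. Rather than compare its sketch with a
Gaussian, we show that the sketch has a Gaussian \emph{summand}. The other summand
is a polynomial in a Gaussian vector that carries the higher cumulants, in the
spirit of a Cornish--Fisher expansion. We use the iterated integration by parts of
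Nourdin and Peccati \cite{NP}. The plan of following a path with constant moments,
and bounding the remainder by rotational symmetry, is due in this setting to Yang
\cite{Y}.

Section~\ref{sec:upper} gives the estimators. They evaluate a Stieltjes transform
just above the spectrum, as in spectrum estimation \cite{EK,M} and the barrier
method \cite{BSS}.

\section{Preliminaries}
\subsection*{Notation.}
Gaussian vectors and matrices have i.i.d.\ $N(0,1)$ entries and are independent
unless stated otherwise. ``With high probability'' (w.h.p.) means with probability
$1-o(1)$, uniformly in the input or the measurements. We pass to subsequences
freely. In particular, we may assume that $\alpha$ is bounded or tends to infinity.

\subsection*{Singular values and matrix norms.}
We write $\sigma_1\ge\sigma_2\ge\cdots$ for singular values and
$\mu_1\ge\mu_2\ge\cdots$ for eigenvalues of a symmetric matrix. The Ky Fan
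$r$-norm is $\sigma_1+\dots+\sigma_r$.

\begin{proposition}[\cite{DS,LM}]\label{prop:gauss}
Each of the following holds with probability at least $1-2e^{-y^2/2}$.
(a) The singular values of an $a\times b$ Gaussian matrix, $a\ge b$, lie within
$\sqrt b+y$ of $\sqrt a$.
(b) For fixed $A$ and Gaussian $H$ with $t$ columns,
$\|AH\|_{op}\le\|A\|_F+(\sqrt t+y)\|A\|_{op}$.
(c) For fixed $R\succeq0$ and Gaussian $g$,
$|g^TRg-\tr R|\le2y\|R\|_F+y^2\|R\|_{op}$.
\end{proposition}

\begin{proposition}[Gordon \cite{G}; see also \cite{TOH}]\label{prop:gordon}
Let $S\in\R^{t\times n}$, $\xi\in\R^n$ and $h\in\R^t$ be Gaussian, and let
$\mathcal C\subseteq\R^n$ be closed. Then
$\Pr[S^Tx\in\mathcal C\text{ for some unit }x]\le
2\Pr[\operatorname{dist}(\xi,\mathcal C)\le\|h\|]$.
\end{proposition}
\noindent For compact $\mathcal C$, this is Gordon's min--max comparison of
$x^TSu+g_0-u^Tv$ with $h^Tx+\xi^Tu-u^Tv$. The minimum is over unit $x$ and
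$v\in\mathcal C$, the maximum is over unit $u$, and the factor $2$ comes from
requiring that the Gaussian scalar $g_0$ be negative. Closed sets follow by a
monotone limit.

\subsection*{Distance between probability measures.}
We use $d_{TV}(\mu,\nu)=\sup_E|\mu(E)-\nu(E)|$. In lower bounds we may assume
that $L$ has exactly $k\ge1$ orthonormal rows, so that $L(G)$ has the law
$\gamma=N(0,I_k)$ for Gaussian $G$. Suppose two input distributions have norms
that lie w.h.p.\ in ranges separated by a factor greater than $\alpha$, and that
their sketches are within distance $o(1)$ for every such $L$. An estimator then
yields a test between them, so $\err(k)\ge1/2-o(1)$.

\begin{proposition}[Chatterjee and Meckes \cite{CM}]\label{prop:cm}
If $O$ is a Haar orthogonal $n\times n$ matrix and $L$ has $k$ orthonormal rows,
the $1$-Wasserstein distance between the law of $L(\sqrt n\,O)$ and $\gamma$ is
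$O(k/n)$.
\end{proposition}

\section{Sketching Lower Bounds by Moment Matching}\label{sec:match}
Let $u\in\R^n$ and $v\in\R^d$ be Gaussian and let $w=L(uv^T)$, so that
$\E\|w\|^2=k$. For $K>0$ put $\cE=\{\|w\|^2\le K\}$ and
\[
f_z(y)=\E\big[\mathbf 1_{\cE}\exp(\sqrt z\ip wy-z\|w\|^2/2)\big].
\]
This is the density, with respect to $\gamma$, of the part of the law of
$L(G+\sqrt z\,uv^T)$ that comes from $\cE$.

\begin{lemma}\label{lem:second}
(a) For finitely many $b_i\in\R$ and $z_i\ge0$,
\[
\Big\|\sum_ib_if_{z_i}\Big\|_{L^2(\gamma)}^2\le
\sum_{j\ge0}K^j\Big(\sum_ib_iz_i^j\Big)^2 .
\]
(b) If $\sqrt K=\sqrt k+3y\sqrt n$ with $0\le y\le\sqrt n$, then
$\Pr(\cE^c)\le3e^{-y^2/2}$.
\end{lemma}
\begin{proof}
(a) Let $u',v',w',\cE'$ be an independent copy. Since $w$ is symmetric,
\[
\int f_zf_{z'}\,d\gamma=\E\big[\mathbf 1_{\cE\cap\cE'}e^{\sqrt{zz'}\ip w{w'}}\big]
=\sum_ja_j(zz')^j,\qquad
a_j=\frac{\E[\mathbf 1_{\cE\cap\cE'}\ip w{w'}^{2j}]}{(2j)!}\ge0 .
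\]
It suffices to show $a_j\le K^j$. We have $\ip w{w'}=u'^TXv'$ for the matrix
$X=L^Tw$, and $\|X\|_F=\|w\|$. Given $X$, the variable $\|Xv'\|^2$ is a
combination of $\chi^2_1$ variables with total weight $\|X\|_F^2$. By convexity,
\[
\E(u'^TXv')^{2j}=(2j-1)!!\,\E\|Xv'\|^{2j}\le((2j-1)!!)^2\|X\|_F^{2j}
\le(2j)!\,\|X\|_F^{2j}.
\]

(b) Put $F(v)=(\E_u\|w\|^2)^{1/2}$. This seminorm is $\sqrt n$-Lipschitz and
$\E F^2=k$. Given $v$, the function $u\mapsto\|w\|$ is $\|v\|$-Lipschitz with mean
at most $F(v)$. By Gaussian concentration, each of
$F(v)\le\sqrt k+y\sqrt n$, $\|v\|\le\sqrt d+y$ and $\|w\|\le F(v)+y\|v\|$ fails
with probability at most $e^{-y^2/2}$.
\end{proof}

Let $\pi_0,\pi_1$ be finitely supported probability measures on $[0,\infty)$, and
let $e_j=\int z^j\,d(\pi_1-\pi_0)$. Let $\D_b$ be the law of
$G+\sum_{i=1}^N\sqrt{z_i}\,u_iv_i^T$, with $z_i$ i.i.d.\ from $\pi_b$, and let
$\LL_b$ be the law of its sketch.

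\begin{theorem}\label{thm:match}
For every $K>0$,
$\displaystyle d_{TV}(\LL_0,\LL_1)\le
\frac N2\Big(\sum_{j\ge1}K^je_j^2\Big)^{1/2}+N\Pr(\cE^c)$.
\end{theorem}
\begin{proof}
Replace the spikes one at a time. Adding an independent vector does not increase
total variation distance, so it suffices to treat $N=1$. The parts of $\LL_0$ and
$\LL_1$ coming from $\cE^c$ each have mass $\Pr(\cE^c)$. The densities of the
remaining parts differ by $\int f_z\,d(\pi_1-\pi_0)$. Bound its $L^1(\gamma)$ norm
by its $L^2(\gamma)$ norm and apply Lemma~\ref{lem:second}(a).
\end{proof}

\begin{lemma}\label{lem:priors}
Let $0<x<z$ and let $\ell\ge1$ be an integer. There are $Q\in[1,(2ez/x)^\ell]$, a
measure $\pi_0$ on $[0,x]$, and a measure $\pi_1$ on $[0,x]\cup\{z\}$ with
$\pi_1(\{z\})=1/Q$, such that $e_j=0$ for $j<\ell$ and $0\le e_j\le z^j/Q$ for all
$j$.
\end{lemma}
\begin{proof}
Let $x_i=ix/\ell$ for $1\le i\le\ell$, and let $c_i$ be the value at $z$ of the
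$i$th Lagrange basis polynomial for these nodes. Then $\sum c_i=1$ and
\[
\sum_i|c_i|\le\sum_i\frac{(z\ell/x)^{\ell-1}}{(i-1)!\,(\ell-i)!}
=\frac{(2z\ell/x)^{\ell-1}}{(\ell-1)!}\le(2ez/x)^{\ell-1}.
\]
With $c_i^\pm$ the positive and negative parts, put $Q=\sum c_i^+$,
$\pi_0=Q^{-1}\sum c_i^+\delta_{x_i}$ and
$\pi_1=Q^{-1}(\delta_z+\sum c_i^-\delta_{x_i})$. Then $Qe_j=z^j-\sum c_ix_i^j$,
which vanishes for $j<\ell$. Hence
\[
Q\sum_je_jy^j=\frac1{1-zy}-\sum_i\frac{c_i}{1-x_iy}
=\frac{y^\ell}{1-zy}\prod_i\frac{z-x_i}{1-x_iy}.
\]
Indeed, the numerator over the common denominator has degree at most $\ell$ and
is divisible by $y^\ell$, and the residue at $1/z$ fixes the constant. It follows
that $Qe_j/z^j$ is $\prod_i(1-x_i/z)$ times a partial sum of the positive series
for $\prod_i(1-x_i/z)^{-1}$. So it lies in $[0,1]$.
\end{proof}

Use these priors with $N=\lceil RQ\rceil$, where $R\to\infty$, and take
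$y=\log d$ in Lemma~\ref{lem:second}(b). If $q=z(\sqrt k+3\sqrt n\log d)<1$, then
\begin{equation}\label{eq:hide}
d_{TV}(\LL_0,\LL_1)\le\frac{Rq^\ell}{\sqrt{1-q^2}}+3Ne^{-(\log d)^2/2}.
\end{equation}
Under $\D_0$ every $z_i$ is at most $x$. Under $\D_1$, w.h.p.\ at least $R/2$ of
them equal $z$.

\begin{corollary}[Hiding a spike]\label{cor:hide}
Suppose that $\limsup z\sqrt k<1$, that $z\sqrt n\log d\to0$, and that
$1<z/x\le d^{o(1)}$. Then we can choose $N=d^{o(1)}$ and priors so that
$d_{TV}(\LL_0,\LL_1)=o(1)$ for every $L$, while $\max z_i\le x$ under $\D_0$ and
w.h.p.\ $\max z_i=z$ under $\D_1$.
\end{corollary}
\begin{proof}
In \eqref{eq:hide}, let $R=\ell\to\infty$ so slowly that
$R(2ez/x)^\ell=d^{o(1)}$.
\end{proof}

The next corollary allows other noise. Call a random matrix $B$
\emph{$k$-divisible} if, uniformly over $L$ with $k$ orthonormal rows, $L(B)$ is
within total variation distance $o(1)$ of a sum $g+Z$, where $g\sim\gamma$ and $Z$
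is independent of $g$. The law of $Z$ may depend on $L$.

\begin{corollary}[Large approximation factors]\label{cor:large}
Fix $\beta\ge1$ and $\eta\in(0,1)$. Let $\alpha\to\infty$ and
$k\le(1-\eta)d^2/(\alpha\beta)^4$. Suppose that some $k$-divisible $B$ has
$\|B\|_{op}\le\beta\sqrt n$ w.h.p. Then $\liminf\err(k)\ge\eta^3/400$. If also
$d=n$ and $\alpha=n^{o(1)}$, then $\liminf\err(k)\ge1/2$.
\end{corollary}
\begin{proof}
Put $z=(1+\eta/8)\alpha^2\beta^2/d$. W.h.p.
\[
\|B+\sqrt z\,uv^T\|_{op}\ge(1-o(1))\sqrt{znd}-\beta\sqrt n>\alpha\beta\sqrt n,
\]
so an estimator distinguishes this matrix from $B$. By divisibility it gives a
randomized test between $g$ and $g+\sqrt z\,w$, with its two error probabilities
changed by $o(1)$.

Take $K=(1+\eta/4)k$. Markov's inequality gives $\Pr(\cE)\ge\eta/5$. Also
$z^2K\le1-\eta/3$, so $\|f_z\|_{L^2(\gamma)}^2\le3/\eta$ by
Lemma~\ref{lem:second}(a). By Cauchy--Schwarz, a test with error $\delta_0$ on $g$
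has error $\delta_1\ge\eta/5-\sqrt{3\delta_0/\eta}$ on $g+\sqrt z\,w$. By Jensen's
inequality this persists after averaging over $L$, and it forces
$\max\{\delta_0,\delta_1\}\ge\eta^3/400$.

For the second claim, apply Corollary~\ref{cor:hide} with $x=1/(n\log n)$, and
replace $G$ by $B$ in $\D_0$ and $\D_1$. By divisibility the sketches remain within
distance $o(1)$. Since $N=o(n)$, Proposition~\ref{prop:gauss}(a) shows that the
sum of the spikes has norm $(1+o(1))n\max\sqrt{z_i}$ w.h.p. The two norms are thus
at most $(\beta+o(1))\sqrt n$ and at least
$(\sqrt{1+\eta/8}-o(1))\alpha\beta\sqrt n$.
\end{proof}

\begin{corollary}[Tall matrices]\label{cor:tall}
The lower bounds in Theorem~\ref{thm:tall} hold.
\end{corollary}
\begin{proof}
If $\alpha\to\infty$, apply Corollary~\ref{cor:large} with $B=G$ and $\beta$ close
to $1$. It remains to prove the strong bound for $\alpha=d^{o(1)}$, which includes
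bounded $\alpha$.

Let $k\le(1-\eta)d^2/(\alpha^2-1)^2$. Put $\theta=(1+\eta/4)(\alpha^2-1)$ and
$\theta_0=\min\{1,\theta\}$. By setting some rows of the input to zero, we may
assume that $n\theta_0^2/d$ tends to infinity and is at most $\log d$. Then
Corollary~\ref{cor:hide} applies with $z=\theta/d$ and $x=\theta_0/(d\log d)$.

Given the $z_i$ and $v_i$, the input is distributed as $G'\Sigma^{1/2}$, where $G'$
is Gaussian and $\Sigma=I+\sum z_iv_iv_i^T$. W.h.p.\ the singular values of
$G'/\sqrt n$ are $1+o(\theta_0)$, and
$\|\Sigma\|_{op}=1+(1+o(1))d\max z_i$. So $\|A\|_{op}^2/n$ is at most
$1+o(\theta_0)$ under $\D_0$ and at least $1+\theta-o(\theta)$ under $\D_1$. The
ratio exceeds $\alpha^2$.
\end{proof}

\begin{corollary}[Ky Fan norms]\label{cor:kyfan}
Fix $\alpha>1$ and $c\in(0,1)$. For $r\le n^{1-c}$, a sketch that
$\alpha$-approximates the Ky Fan $r$-norm of $n\times n$ matrices with probability
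$2/3$ has dimension $\Omega(n^2)$.
\end{corollary}
\begin{proof}
Take $x=1/n$, $z=36\alpha^2/n$ and $R=2n^{1-c}$. Put $a=2ez/x$, a constant, and
$\ell=\lfloor c\log n/(2\log a)\rfloor$. Then $N=O(n^{1-c/2})$. If $k/n^2$ is a
small enough constant, then $q\le a^{-2/c}$. Hence $q^\ell=O(1/n)$, and the bound
\eqref{eq:hide} is $o(1)$.

W.h.p.\ the singular values of $\sum\sqrt{z_i}u_iv_i^T$ are the numbers
$(1+o(1))n\sqrt{z_i}$, and $\|G\|_{op}=(2+o(1))\sqrt n$. Thus
$\sigma_1\le(3+o(1))\sqrt n$ under $\D_0$, while
$\sigma_r\ge(6\alpha-2-o(1))\sqrt n$ under $\D_1$. Finally $6\alpha-2>3\alpha$.
\end{proof}

\section{Sketching Lower Bound for Square Matrices}\label{sec:square}
By Corollary~\ref{cor:large}, we need a divisible matrix of small norm. We begin
with two lemmas on tensors.

Let $T\in\V^{\otimes i}$, where $\V$ is a Euclidean space and $i\ge2$. We call the
$i$ factors the \emph{legs} of $T$. Splitting the legs into two nonempty sets turns
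$T$ into a matrix. Let $\|T\|_\square$ be the largest operator norm of these
matrices. Then
\[
\|T\|_\square\le\|T\|_F\le\sqrt{\dim\V}\,\|T\|_\square ,
\]
and the symmetrization $\Sym$ does not increase $\|\cdot\|_\square$.

Let $g$ be Gaussian in $\V$, and let $W(g)$ be a polynomial with values in
$\V^{\otimes j}$, $j\ge1$. When $j=1$ we always assume $\E W=0$. Write the Hermite
expansion as $W=\sum_qW_q[H_q(g)]$. Here $H_q$ is the $q$th Hermite tensor, the
\emph{kernel} $W_q=\E\nabla^qW/q!$ has $j+q$ legs, and the brackets contract the
last $q$ of them. We have $\E\|W\|_F^2=\sum_qq!\,\|W_q\|_F^2$. For $0<\delta\le1$
and a $\V$-valued polynomial $Y$, define
\[
|W|_\delta=\sum_q\delta^{-(j+q)}\|W_q\|_\square,\qquad
\Gamma(W,Y)=\sum_{q\ge1}\sum_aW_q[e_a\otimes H_{q-1}(g)]\otimes\partial_aY,
\]
where $(e_a)$ is an orthonormal basis of $\V$. Gaussian integration by parts gives
\[
\E\ip W{F(Y)}=\ip{\E W}{\E F(Y)}+\E\ip{\Gamma(W,Y)}{\nabla F(Y)} .
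\]
For $\V$-valued $W$, put $\Gamma_1=W$ and $\Gamma_{j+1}=\Gamma(\Gamma_j,Y)$. We
write $\Gamma_j(W,Y)$ when the arguments matter. Iterating as in \cite{NP}, for
smooth $f$ with derivatives of polynomial growth,
\begin{equation}\label{eq:expand}
\E\ip W{\nabla f(Y)}=\sum_{j=2}^m\ip{\Sym\E\Gamma_j}{\E\nabla^jf(Y)}
+\E\ip{\Gamma_{m+1}}{\nabla^{m+1}f(Y)} .
\end{equation}

\begin{lemma}\label{lem:gamma}
If $W$ and $Y$ have degrees at most $D$ and $D'$, then
\[
|\Gamma(W,Y)|_\delta\le D'\delta^2\sum_{b=0}^{D'-1}(DD'\delta^2)^b\,
|W|_\delta\,|Y|_\delta .
\]
In particular, $|\Gamma(W,g)|_\delta\le|W|_\delta$.
\end{lemma}
\begin{proof}
Contract two tensors $T,T'$ along at least one pair of legs, leaving at least one
free leg on each. We claim that the result has $\square$-norm at most
$\|T\|_\square\|T'\|_\square$. Split the free legs into nonempty sets $I,J$. After
exchanging $I$ and $J$ if necessary, $T$ has a free leg in $I$ and $T'$ has one in
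$J$. View $T$ as a map from its legs in $I$ to its other legs, and $T'$ as a map
from its legs outside $J$ to its legs in $J$. The matrix of the contraction is the
composition of these two maps, each tensored with an identity. This proves the
claim.

By the product formula for Hermite tensors, the kernels of $\Gamma(W,Y)$ are sums
of partially symmetrized contractions of $W_q$ and $Y_{q'}$ along $b+1$ pairs of
Gaussian legs. The coefficient of such a term is
$q'\,b!\binom{q-1}b\binom{q'-1}b\le D'(DD')^b$. The value legs stay free, so the
claim applies. Removing $2(b+1)$ legs gains the factor $\delta^{2(b+1)}$. The last
assertion is the case $D'=1$, since $|g|_\delta=\delta^{-2}$.
\end{proof}

Now let $\V=\R^{n\times n}$ and $\rho=k/n^2$. Call a tensor \emph{invariant} if it
is fixed when $X\mapsto UXV^T$ is applied to all legs, for all orthogonal $U,V$.
Let $\tau$ be a pair of perfect matchings of $i$ legs. Let $P_\tau$ be the product
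of Kronecker deltas that joins row indices along the first matching and column
indices along the second. Then $\|P_\tau\|_F=n^{i/2}$, and the edges of $\tau$ form
disjoint even cycles. There are at most $i^i$ such pairs. By the first fundamental
theorem for the orthogonal group \cite{GW}, the $P_\tau$ span the invariant tensors
of order $i$. Those of odd order vanish.

\begin{lemma}\label{lem:inv}
Let $M$ be invariant of even order $i\le\sqrt{n/2}$.
\begin{enumerate}
\item[(a)] Applying $L$ to $j$ of the legs of $M$ gives a tensor of Frobenius norm
at most
\[
2i^i\rho^{j/4}n^{-i/2}\max_\tau|\ip M{P_\tau}|\le2i^i\rho^{j/4}\|M\|_F .
\]
\item[(b)] If $i\ge6$, then
$\|L^{\otimes i}M\|_\square\le3i^{i+2}\rho^{i/24}\|M\|_\square$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $M=\sum c_\tau P_\tau$. By Wick's formula,
$\sum_{\tau'}\ip{P_\tau}{P_{\tau'}}=(n(n+2)\cdots(n+i-2))^2\le n^i(1+i^2/n)$, and
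all the terms are nonnegative. Hence
\begin{equation}\label{eq:coef}
|c_\tau|\le n^{-i}|\ip M{P_\tau}|+\frac{i^2}n\max_{\tau'}|c_{\tau'}|,
\qquad\text{so}\qquad
\max_\tau|c_\tau|\le2n^{-i}\max_\tau|\ip M{P_\tau}| .
\end{equation}

(a) The two deltas at a leg of $P_\tau$ together form the identity matrix of $\V$.
Applying $L$ to this leg changes their Frobenius norm from $n$ to $\sqrt k$, a
factor $\sqrt\rho$. For pairwise nonadjacent legs these factors multiply, and
applying $L$ to further legs cannot increase the norm. Since the cycles are even,
any $j$ legs include $j/2$ pairwise nonadjacent ones. So the image of $P_\tau$ has
norm at most $n^{i/2}\rho^{j/4}$. Sum over $\tau$ using \eqref{eq:coef}.

(b) By \eqref{eq:coef}, every $|c_\tau|$ is at most
$2n^{-i/2}\|M\|_F\le2n^{1-i/2}\|M\|_\square$. If $\tau$ has more than one cycle,
then $P_\tau$ is a tensor product, and
$|\ip M{P_\tau}|\le n^{i/2}\|M\|_\square$. In this case \eqref{eq:coef} gives
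$|c_\tau|\le3i^2n^{-i/2}\|M\|_\square$. By the proof of (a), this term contributes
at most $3i^2\rho^{i/4}\|M\|_\square$.

Suppose that $\tau$ is a single cycle. A splitting of the legs cuts $2b$ edges for
some $b\ge1$. The resulting matrix is a tensor product of $2b$ identity matrices
and $i-2b$ vectors of norm $\sqrt n$, so its operator norm is $n^{i/2-b}$. At least
$i-4b$ legs meet no cut edge. We can choose half of them pairwise nonadjacent, and
each chosen leg gains a factor $\sqrt\rho$ as before. Since $1/n\le\sqrt\rho$, the
operator norm after applying $L^{\otimes i}$ is at most
\[
n^{i/2-1}\rho^{(b-1)/2+\max\{0,\,i-4b\}/4}\le n^{i/2-1}\rho^{(i-4)/8}
\le n^{i/2-1}\rho^{i/24}.
\]
This term contributes at most $2\rho^{i/24}\|M\|_\square$. Sum over $\tau$.
\end{proof}

Part (b) fails for $i=4$. This is why the matrix below is given a nearly Gaussian
fourth moment, and that requirement produces the constant $\sqrt2$.

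\begin{theorem}\label{thm:div}
For every $\eta\in(0,1)$ there are a constant $C$ and random $n\times n$ matrices
$B$ such that $\|B\|_{op}\le(\sqrt2+\eta)\sqrt n$ w.h.p., and $B$ is $k$-divisible
for all $k\le n^2/(\log n)^C$.
\end{theorem}
\begin{proof}
Implied constants may depend on $\eta$, and $n$ is large. Put
$m=\lceil\log n\rceil$, $\delta=m^{-3}$ and $\zeta=\eta/10$.

\emph{Step 1: the matrix.} Let $\varsigma$ be the semicircle law on $[-2,2]$. There
is an odd polynomial $p$ with
\[
\int p^2\,d\varsigma=1,\qquad\int p^4\,d\varsigma=2,\qquad
\max_{[-2,2]}|p|<\sqrt2+\eta/2 .
\]
To find it, take a small $\eps>0$ and choose $a_\pm$ with
$\varsigma(|x|>a_\pm)=1/2\pm\eps$. Approximate
$\operatorname{sign}(x)\mathbf 1\{|x|>a_\pm\}$ closely in $L^4(\varsigma)$ by odd
polynomials $p_\pm$ bounded by $1+\eps$ on $[-2,2]$. The ratio
$\int p^4/(\int p^2)^2$ is below $2$ at $p_+$ and above $2$ at $p_-$, so it equals
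$2$ at some convex combination. That combination has $\int p^2\ge1/2-2\eps$, and
we normalize it.

Let $X=G/\sqrt n$ and $A=\nu\sqrt n\,p(X)$. Here $X^{2i+1}$ means $(XX^T)^iX$, and
the scalar $\nu>0$ makes $\E\|A\|_F^2=n^2$. The Wishart moments satisfy
$\frac1n\E\tr(XX^T)^i=\int x^{2i}d\varsigma+O(1/n)$. Hence $\nu=1+O(1/n)$ and
\begin{equation}\label{eq:fourth}
\E\tr(AA^T)^2=2n^3+O(n^2)=\E\tr(GG^T)^2+O(n^2).
\end{equation}
Since $A(UGV^T)=UA(G)V^T$, the matrix $A$ has mean zero and identity covariance.
Let $B=A+\sqrt2\,\zeta G'$ with $G'$ Gaussian. The norm bound follows from
Proposition~\ref{prop:gauss}(a).

\emph{Step 2: its cumulants.} We first show that $|A|_1=O(1)$. The derivative
$\nabla^qA$ is a linear combination, with bounded coefficients, of $O(1)$
multilinear forms
\[
n^{(1-q)/2}\tr(x_0^TM_0x_1M_1\cdots x_qM_q),
\]
up to order and transposition of the $x_l$. Each $M_l$ is a product of boundedly
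many factors $X$ and $X^T$. In any splitting of the legs, at least two of the
$q+1$ matrices $M_l$ join opposite sides, and they contribute their operator
norms. The others contribute at most $\sqrt n\,\|M_l\|_{op}$. So the form has
$\square$-norm at most $\prod\|M_l\|_{op}$, whose expectation is $O(1)$.

Let $\Gamma_j^A=\Gamma_j(A,A)$ for $j\le m+1$. This polynomial has degree $O(j)$
and invariant kernels. Lemma~\ref{lem:gamma} gives $|\Gamma^A_j|_1\le m^{O(j)}$.
Put
\[
M^{(j)}=\Sym\E\Gamma_j^A,\qquad K_j=L^{\otimes j}M^{(j)} .
\]
The odd $K_j$ vanish. Applying \eqref{eq:expand} to quadratic $f$ shows that
$M^{(2)}$ is the covariance of $A$, so $K_2=I$. Applying it to a quartic form $f$
gives $4\E f(A)=4\E f(G)+\ip{M^{(4)}}{\nabla^4f}$. Thus, for a $4$-cycle $\tau$,
\[
\ip{M^{(4)}}{P_\tau}=\tfrac16\big(\E\tr(AA^T)^2-\E\tr(GG^T)^2\big)=O(n^2)
\]
by \eqref{eq:fourth}. For the other $\tau$ we have
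$|\ip{M^{(4)}}{P_\tau}|\le n^2\|M^{(4)}\|_\square$. Use Lemma~\ref{lem:inv}(a) for
$j=4$ and for the kernels of $\Gamma^A_{m+1}$, and Lemma~\ref{lem:inv}(b) for
$j\ge6$. This gives
\[
\|K_j\|_\square\le m^{O(j)}\rho^{j/24}\quad(3\le j\le m),\qquad
\big(\E\|L^{\otimes(m+1)}\Gamma^A_{m+1}\|_F^2\big)^{1/2}\le n\,m^{O(m)}\rho^{m/4}.
\]
We can therefore fix $C$ so that $\rho\le(\log n)^{-C}$ implies
\begin{equation}\label{eq:small}
\sum_{j=3}^m(\zeta\delta)^{-j}\|K_j\|_\square\le\frac14,\qquad
\big(\E\|L^{\otimes(m+1)}\Gamma^A_{m+1}\|_F^2\big)^{1/2}\le n(\zeta\delta)^{m+1}.
\end{equation}

\emph{Step 3: reproducing the cumulants in $\R^k$.} Let $g\sim\gamma$. For a tuple
$T=(T_2,\dots,T_m)$ of symmetric tensors over $\R^k$, with $T_j$ of order $j$, put
\[
\varphi_T=\sum_{j=2}^mT_j[H_{j-1}(g)],\qquad
|T|=|\varphi_T|_\delta=\sum_{j=2}^m\delta^{-j}\|T_j\|_\square .
\]
Define a linear map on such tuples by
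\[
\mathcal M_T(T')=\big(\Sym\E\Gamma_j(\varphi_{T'},\,g+\varphi_T)\big)_{j=2}^m .
\]
The operation $\Gamma(\cdot,g)$ turns one Gaussian leg of each kernel into a value
leg. Hence $\mathcal M_0$ is the identity.

Let $|T|\le1$. Up to step $m+1$, all the polynomials involved have degree at most
$m^2$. For these, Lemma~\ref{lem:gamma} gives
$|\Gamma(W,\varphi_T)|_\delta\le2m\delta^2|W|_\delta$ and
$|\Gamma(W,g)|_\delta\le|W|_\delta$. Expanding by multilinearity, for $j\le m+1$,
\begin{equation}\label{eq:pert}
|\Gamma_j(\varphi_{T'},g+\varphi_T)-\Gamma_j(\varphi_{T'},g)|_\delta
\le\big((1+2m\delta^2)^m-1\big)|T'|\le3m^{-4}|T'| .
\end{equation}
Summing over $j$ shows that $\mathcal M_T$ is within $1/2$ of the identity, so its
inverse has norm at most $2$. Consider the differential equation
\begin{equation}\label{eq:ode}
\mathcal M_{T(s)}(\dot T(s))
=-\big(0,\ s^2\zeta^{-3}K_3,\ \dots,\ s^{m-1}\zeta^{-m}K_m\big),\qquad T(1)=0 .
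\end{equation}
The map $\mathcal M_T$ is polynomial in $T$, and \eqref{eq:small} gives
$|\dot T|\le1/2$ as long as $|T|\le1$. So a solution exists on $[0,1]$ and
satisfies $|T|\le1/2$.

Write $\Gamma^s=\Gamma_{m+1}(\varphi_{\dot T(s)},g+\varphi_{T(s)})$. By
\eqref{eq:pert}, $|\Gamma^s|_\delta\le1$. Since $\sqrt{q!}\,\delta^q\le1$ for
$q\le m^2$,
\begin{equation}\label{eq:rem}
(\E\|\Gamma^s\|_F^2)^{1/2}\le\sum_q\sqrt{q!\,k}\,\|\Gamma^s_q\|_\square
\le n\delta^{m+1}.
\end{equation}

\emph{Step 4: interpolation.} Let $g',g''\sim\gamma$ be independent of $g$ and $G$,
and put
\[
Y_s=sL(A)+\sqrt{1-s^2}\,g'+\zeta\big(g+\varphi_{T(s)}\big).
\]
Fix a Borel set $E\subseteq\R^k$ and let $f(y)=\Pr[y+\zeta g''\in E]$. Then
$\nabla^jf(y)=\zeta^{-j}\E[\mathbf 1_E(y+\zeta g'')H_j(g'')]$, so
$\|\nabla^jf(y)\|_F\le\zeta^{-j}\sqrt{j!}$. For $0<s<1$,
\[
\frac d{ds}\E f(Y_s)=\E\ip{L(A)}{\nabla f(Y_s)}-s\,\E\Delta f(Y_s)
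+\zeta\,\E\ip{\varphi_{\dot T(s)}}{\nabla f(Y_s)} .
\]
Apply \eqref{eq:expand} to the first term in the variable $G$, and to the third in
the variable $g$. The total coefficient of $\E\nabla^jf(Y_s)$, for $2\le j\le m$,
is
\[
s^{j-1}K_j-sI\,\mathbf 1_{\{j=2\}}+\zeta^j\big(\mathcal M_{T(s)}(\dot T(s))\big)_j ,
\]
which vanishes by \eqref{eq:ode} and $K_2=I$. Only the two remainders are left. By
\eqref{eq:small} and \eqref{eq:rem},
\[
\Big|\frac d{ds}\E f(Y_s)\Big|
=\Big|\E\ip{s^mL^{\otimes(m+1)}\Gamma^A_{m+1}+\zeta^{m+1}\Gamma^s}
{\nabla^{m+1}f(Y_s)}\Big|
\le2n\,\delta^{m+1}\sqrt{(m+1)!}=o(1).
\]
Now $\E f(Y_1)=\Pr[L(B)\in E]$ and $\E f(Y_0)=\Pr[g'+Z\in E]$, where
$Z=\zeta(g+\varphi_{T(0)}+g'')$ is independent of $g'$. The bound is uniform in $E$
and $L$.
\end{proof}

\begin{corollary}[Square matrices]\label{cor:square}
The lower bounds in Theorem~\ref{thm:square} hold.
\end{corollary}
\begin{proof}
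In case (i), $n^2/\alpha^4\le n^2/(\log n)^C$ eventually, for every $C$. Apply
Corollary~\ref{cor:large} to the matrix of Theorem~\ref{thm:div}, with $\beta$
close to $\sqrt2$.

In case (ii), $k=o(n)$. Take $B=\sqrt n\,O+\zeta G$ with $O$ Haar orthogonal and
$\zeta>0$ small and fixed. The laws $N(a,\zeta^2I)$ and $N(b,\zeta^2I)$ are within
total variation distance $\|a-b\|/\zeta$. By Proposition~\ref{prop:cm}, $L(B)$ is
therefore within $o(1)$ of $N(0,(1+\zeta^2)I)$, and $B$ is $k$-divisible. Apply
Corollary~\ref{cor:large} with $\beta=1+3\zeta$.
\end{proof}

\section{Sketching Upper Bounds}\label{sec:upper}
Let $S$ be a $t\times n$ Gaussian matrix. If a symmetric matrix $\Sigma$ has
eigenvalues $a_1\ge a_2\ge\cdots$, then $S\Sigma S^T/t$ is distributed as
\[
M=\frac1t\sum_ia_ig_ig_i^T,\qquad g_i\sim N(0,I_t).
\]
For $z>\mu_1(M)$ put $s_M(z)=\frac1t\tr(z-M)^{-1}$. For a parameter
$\zeta\in(0,1)$, our estimator of $a_1$ is
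\[
\hat\omega=\inf\{\omega>0:\Phi(\omega)\ge1\},\qquad
\Phi(\omega)=\omega\,s_M(\mu_1(M)+\zeta\omega)
=\frac1t\sum_{i=1}^t\frac{\omega}{\mu_1-\mu_i+\zeta\omega}.
\]
The function $\Phi$ is nondecreasing, and $\hat\omega$ scales linearly with $M$.
For $\omega>\max\{a_1,0\}$, let
\[
\psi(\omega)=\omega+\frac1t\sum_i\frac{\omega a_i}{\omega-a_i}.
\]

\begin{lemma}\label{lem:edge}
For $\omega>\max\{a_1,0\}$ and $y>0$,
\[
\Pr[\mu_1(M)\ge\psi(\omega)+y]\le\frac{4\omega^2}{ty^2}
\Big(1+\frac1t\sum_i\frac{a_i^2}{(\omega-a_i)^2}\Big).
\]
\end{lemma}
\begin{proof}
Apply Proposition~\ref{prop:gordon} to
$\mathcal C=\{v:\sum a_iv_i^2\ge t(\psi(\omega)+y)\}$. If $\|v-\xi\|\le\|h\|$, then
\[
\sum_ia_iv_i^2\le\omega\|h\|^2+\sum_i\big(a_iv_i^2-\omega(v_i-\xi_i)^2\big)
\le\omega\|h\|^2+\sum_i\frac{\omega a_i}{\omega-a_i}\,\xi_i^2 .
\]
The right side has mean $t\psi(\omega)$. Apply Chebyshev's inequality to it.
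\end{proof}

\begin{theorem}\label{thm:est}
Fix $\eta\in(0,1)$.
\begin{enumerate}
\item[(a)] Suppose there are $d\to\infty$ weights $a_i\ge0$, and
$\theta=\sqrt{d/t}=O(1)$. If $\zeta/\theta$ is a small enough constant, then
w.h.p.\ $(1-o(\theta))a_1\le\hat\omega\le(1+(1+\eta)\theta)a_1$.
\item[(b)] Suppose that $t\to\infty$, $\frac1t\sum a_i^2\le\Lambda^2$ and
$\max|a_i|=o(\Lambda)$. If $\zeta$ is a small enough constant, then w.h.p.\
$(1-o(1))a_1\le\hat\omega\le(1+\eta)\Lambda$.
\end{enumerate}
\end{theorem}
\begin{proof}
We use two consequences of the Sherman--Morrison formula and interlacing. If
$M=V+agg^T/t$ with $a\ge0$, and $z>\mu_1(M)$, then
\begin{equation}\label{eq:rankone}
\frac at\,g^T(z-V)^{-1}g<1,\qquad
s_V(z)\ge s_M(z)-\frac1{t(z-\mu_1(M))}.
\end{equation}
Put $\eps=\theta d^{-1/4}$ in case (a) and $\eps=t^{-1/4}$ in case (b).

\emph{Lower estimates.} We may assume $a_1>0$, and scale so that $a_1=1$. Let
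$V=M-g_1g_1^T/t$ and $\omega=1-\eps$. Define $z_*>\mu_1(V)$ by
$s_V(z_*)=1+\eps/2$, and put $R=(z_*-V)^{-1}$. Both are independent of $g_1$.

Suppose $\Phi(\omega)\ge1$. Since $1/(t\zeta)=o(\eps)$, \eqref{eq:rankone} gives
$s_V(\mu_1(M)+\zeta\omega)\ge1+\eps/2$. Hence $z_*\ge\mu_1(M)+\zeta\omega$. It
follows that $\|R\|_{op}\le1/(\zeta\omega)$ and $g_1^TRg_1/t<1$.

The bound on $\|R\|_{op}$ implies $\|R\|_F^2=O(t)$. This is immediate in case (b).
In case (a), $V\succeq0$ has rank at most $d$ and $z_*\ge1/s_V(z_*)\ge1/2$, so
$\|R\|_F^2\le4t+d/(\zeta\omega)^2=O(t)$. Given such a $V$, the variable
$g_1^TRg_1/t$ has mean $1+\eps/2$ and variance $O(1/t)$. Thus
$\Pr[\Phi(\omega)\ge1]=O(1/(t\eps^2))=o(1)$, and w.h.p.\ $\hat\omega\ge1-\eps$.

\emph{Upper estimate in (a).} The case $a_1=0$ is trivial, so let $a_1=1$. Put
$\omega=1+(1+\eta)\theta$ and $z=\psi(\omega)-\eps$, so that $1\le z=O(1)$. We have
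$\psi'(x)\ge1-\theta^2/(x-1)^2$. So $\psi$ is increasing beyond $1+\theta$, and
\[
\psi(\omega)-\psi(1+\theta)\ge\theta\eta^2/(1+\eta).
\]
By Lemma~\ref{lem:edge}, w.h.p.\ $\mu_1(M)\le\psi(1+\theta)+\eps$, and then
$z\ge\mu_1(M)+\zeta\omega$. It suffices to show that $s:=s_M(z)\ge1/\omega$.

Let $V_i=M-a_ig_ig_i^T/t\preceq M$, $R_i=(z-V_i)^{-1}$ and $q_i=g_i^TR_ig_i/t$.
Whenever $z\ge\mu_1(V_i)+\zeta$, we have $\|R_i\|_{op}=O(1/\theta)$ and
$\|R_i\|_F^2\le t+d/\zeta^2=O(t)$. Apply Proposition~\ref{prop:gauss}(c)
conditionally on each $V_i$, with $y=\log d$. Together with \eqref{eq:rankone},
this shows that w.h.p.\ $a_iq_i<1$ and $q_i\ge s-o(\eps)$ for all $i$. The
Sherman--Morrison formula gives
\[
zs=1+\frac1t\tr M(z-M)^{-1}=1+\frac1t\sum_i\frac{a_iq_i}{1-a_iq_i}.
\]
Suppose $s<1/\omega$. Then $1-a_is=\Omega(\theta)$. The function
$q\mapsto a_iq/(1-a_iq)$ is increasing and convex, so the $i$th term of the sum is
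at least $a_is/(1-a_is)-o(\eps/\theta^2)$. As $d/t=\theta^2$, we obtain
$zs\ge s\,\psi(1/s)-o(\eps)$. Since $s\ge1/z=\Omega(1)$, this gives
$z\ge\psi(\omega)-o(\eps)$, contradicting the choice of $z$.

\emph{Upper estimate in (b).} Scale so that $\Lambda=1$. Along a subsequence,
$\frac1t\sum a_i^2\to v\in[0,1]$. Let $\bar a=\frac1t\sum a_i$ and
$M'=M-\bar aI$. Lemma~\ref{lem:edge} with $\omega=1$ gives
$\mu_1(M')\le1+v+o(1)$ w.h.p.

The spectral distribution of $M'$ converges in probability to the semicircle law
of variance $v$. To see this, fix a nonreal $w$ and consider
$F(M')=\frac1t\tr(w-M')^{-1}$. Replace the summands $a_i(g_ig_i^T-I)/t$, one at a
time, by Gaussian matrices with the same covariance, as in Lindeberg's method. The
third derivative of $F$ in a direction $X$ is $O(\frac1t\tr|X|^3)$. So $\E F$
changes in total by $O(\frac1t\sum|a_i|^3)=o(1)$. The resulting sum is a scaled GOE
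matrix, to which Wigner's theorem applies. Resampling $g_i$ changes $F$ by
$O(|a_i|/t)$ in $L^2$, so $F$ has variance $O(1/t)$ by the Efron--Stein inequality.
This proves the convergence.

Let $\omega=1+\eta$. The Stieltjes transform of the limit equals $1/\omega$ at
$\omega+v/\omega\ge1+v+\eta^2/\omega$. For small $\zeta$, it therefore exceeds
$1/\omega$ at $z=1+v+2\zeta\omega$. W.h.p.\ $z\ge\mu_1(M')+\zeta\omega$, and so
$\Phi(\omega)\ge\omega\,s_{M'}(z)>1$.
\end{proof}

\begin{corollary}[Upper bounds]\label{cor:upper}
Fix $\eta>0$. Then $\err((1+\eta)\kappa)\to0$ in each of the following cases.
\begin{enumerate}
\item[(i)] $\kappa=d^2/(\alpha^2-1)^2$, where $1<\alpha=o(\sqrt d)$ and $n\ge d$ is
arbitrary.
\item[(ii)] $\kappa=n^2/(4\alpha^4)$, where $d=n$, $\alpha\to\infty$ and
$\alpha=o(n^{1/4})$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $k=\lfloor(1+\eta)\kappa\rfloor$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be
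the eigenvalues of $AA^T$. It suffices to approximate $\lambda_1$ within a factor
$\alpha^2$. We use Theorem~\ref{thm:est} with a constant $\eta'$ much smaller than
$\eta$.

\emph{Case (i), $\alpha$ bounded.} Store $SA$ with $t=\lfloor k/d\rfloor$, so that
$\theta=(1+o(1))(\alpha^2-1)/\sqrt{1+\eta}$. Apply part (a) to $SAA^TS^T/t$. The
number $(1+\eta'\theta)\hat\omega$ lies w.h.p.\ between $\lambda_1$ and
$(1+(1+O(\eta'))\theta)\lambda_1\le\alpha^2\lambda_1$.

\emph{Case (i), $\alpha\to\infty$.} Let $t=\lfloor\sqrt k\rfloor$, so that
$t\to\infty$ and $d/t\to\infty$. Store the $t\times t$ matrix $SA'$, where
$A'=AH/\sqrt t$ and $H$ is a $d\times t$ Gaussian matrix. Scale so that
$\lambda_1=1$, and put $b=\sum\lambda_i/t\le d/t$. W.h.p.
\[
(1-o(1))(1+b)\le\|A'\|_{op}^2\le(1+o(1))(1+\sqrt b)^2 .
\]
The upper bound is Proposition~\ref{prop:gauss}(b). For the lower bound, write
$A'^TA'=\frac1t\sum\lambda_ih_ih_i^T$ with $h_i$ Gaussian, and evaluate it at
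$h_1/\|h_1\|$. The first term gives $1+o(1)$. The others have total mean $b-1/t$
and variance at most $2b/t$.

By Chebyshev's inequality, $\hat b=\|SA'\|_F^2/t^2=(1+o(1))b$ w.h.p. Apply part (a)
to $SA'A'^TS^T/t$, with $t$ in place of $d$ and $\theta=1$. It gives
$(1-o(1))\|A'\|_{op}^2\le\hat\omega\le(2+\eta')\|A'\|_{op}^2$. Consider
$\max\{\hat b,\ \hat\omega-\hat b\}$. It is at least $1-o(1)$, by its first entry
if $b\ge1$ and by its second if $b<1$. It is at most $(1+\eta'+o(1))d/t$. Since
$d/t=(1+o(1))\alpha^2/\sqrt{1+\eta}$, multiplying it by $1+\eta'$ gives the
required estimate.

\emph{Case (ii).} Let $t=\lfloor k/n\rfloor-1$, so that $t\to\infty$ and $t=o(n)$.
Store $SA$ and one further Gaussian row $g^TA$, and put $c=\|g^TA\|^2/n$. This
number has mean $\frac1n\sum\lambda_i$ and variance at most $2\lambda_1^2/n$. A
distribution on $[0,\lambda_1]$ has variance at most $\lambda_1^2/4$, so w.h.p.
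\[
\sum_{i=1}^n(\lambda_i-c)^2\le(1+o(1))\,n\lambda_1^2/4 .
\]
The estimator knows $S$, so it can form $M=S(AA^T-cI)S^T/t$. Conditionally on $c$,
apply part (b) with $a_i=\lambda_i-c$ and
$\Lambda=(1+\eta')\lambda_1\sqrt{n/(4t)}$. W.h.p.
\[
(1-o(1))\lambda_1\le c+\hat\omega\le(1+O(\eta'))\lambda_1\sqrt{n/(4t)} .
\]
Since $\sqrt{n/(4t)}=(1+o(1))\alpha^2/\sqrt{1+\eta}$, the number
$(1+\eta')(c+\hat\omega)$ is the required estimate.
\end{proof}

Corollaries~\ref{cor:tall}, \ref{cor:square} and \ref{cor:upper} together prove
Theorems~\ref{thm:square} and \ref{thm:tall}.

\section{Conclusion}
We have found the leading constant in the sketching dimension of the operator norm
for tall matrices, and for square matrices at superpolylogarithmic approximation
factors away from $n^{1/4}$. We have also found the order of the sketching
dimension of the Ky Fan $r$-norm for $r\le n^{1-c}$.

Three questions remain open. First, for square matrices with $\alpha\to\infty$ at
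most polylogarithmically, Corollary~\ref{cor:large} with $B=G$ and
Corollary~\ref{cor:upper} only place the constant between $1/16$ and $1/4$.
Allowing every $k=o(n^2)$ in Theorem~\ref{thm:div} would show that it is $1/4$.
Second, we do not determine the constant when both $\alpha$ and $n/d$ are fixed,
or at the boundaries $n\asymp d/\eps^2$ and $\alpha\asymp n^{1/4}$. Third, for
polynomially large $\alpha$ our thresholds concern vanishing error probability,
and the constant for a fixed error probability may be smaller.

\end{document}
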